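\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Beauville quotients of GGS-groups]{Beauville quotients of Grigorchuk-Gupta-Sidki groups: a short proof via the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Beauville groups; finite $p$-groups; groups acting on rooted trees; GGS-groups.}

\begin{abstract}
Let $p$ be an odd prime and $G$ a Grigorchuk-Gupta-Sidki group acting on the $p$-adic tree. G\"ul and Uria-Albizuri proved that, for periodic $G$, the group $G/\st_G(n)$ has a Beauville structure from level $2$ on (from level $3$ on when $p=3$), and that for non-periodic $G$ it never has one. We give a short elementary proof of both statements. It rests on deciding whether certain cyclic subgroups meet the centre of $G/\st_G(n)$.
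\end{abstract}

\maketitle

\section{Introduction}

The groups of Grigorchuk \cite{gri} and of Gupta and Sidki \cite{GS} are among the best known finitely generated infinite periodic groups. Their description by automorphisms of rooted trees led to the family of Grigorchuk-Gupta-Sidki groups, or GGS-groups. For an odd prime $p$, every non-zero vector $\mathbf{e}=(e_1,\dots,e_{p-1})\in\F_p^{p-1}$ determines such a group $G=\langle a,b\rangle$, acting on the $p$-adic tree. By a theorem of Vovkivsky \cite{vov},
\begin{equation}
\label{periodicity}
G \text{ is periodic} \quad\Longleftrightarrow\quad e_1+\dots+e_{p-1}=0.
\end{equation}
Factoring out the stabilizer of the $n$th level gives a finite $p$-group $G_n=G/\st_G(n)$. The structure of these quotients was investigated by Fern\'andez-Alcober and Zugadi-Reizabal \cite{FZ}.

For elements $x,y$ of a finite group $H$, let $\Sigma(x,y)$ be the union of all conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$. Two generating pairs $\{x_1,y_1\}$ and $\{x_2,y_2\}$ of $H$ are a \emph{Beauville structure} if
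\[
\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=1,
\]
and a non-trivial group with such a structure is a \emph{Beauville group}. The structure yields a free action of $H$ on a product of two complex curves, whose quotient is a \emph{Beauville surface}. Catanese \cite{cat} determined the abelian Beauville groups, and many Beauville $p$-groups have been constructed since; see for instance \cite{BBF,FG,gul,SV}.

Our purpose is to give a short proof of the following two theorems of G\"ul and Uria-Albizuri \cite{GU}. In both, $G$ is a GGS-group on the $p$-adic tree and $p$ is an odd prime.

\begin{thmA}
Suppose that $G$ is periodic. Then $G/\st_G(n)$ has a Beauville structure for all $n\geq 2$ when $p\geq5$, and for all $n\geq3$ when $p=3$.
\end{thmA}

\begin{thmB}
Suppose that $G$ is not periodic. Then there is no $n\geq1$ for which $G/\st_G(n)$ has a Beauville structure.
\end{thmB}

The main step of the original proof of Theorem A is \cite[Proposition 3.4]{GU}. It shows that the subgroups $\langle (ab^i)^p\rangle$, $1\leq i\leq p-1$, are pairwise non-conjugate in $G_3$, by solving for the components of a conjugating element. Level $2$ is handled with the theory of regular $p$-groups, the prime $3$ with the branch structure of $G$ and a study of commutators in $G_3$, and the higher levels by lifting. The result was later extended to $p^m$-adic trees \cite{DGT1} and to multi-EGS groups \cite{DGT2} by Di Domenico, G\"ul and Thillaisundaram, and to trees of growing degree by Skipper and Thillaisundaram \cite{ST}. The analysis of a conjugating element reappears in \cite{DGT2} and \cite{ST}.

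We replace that analysis with a familiar observation: a common power of two elements that generate a group is central. In a finite $p$-group, a generating pair still generates after one of its members is conjugated, so the conjugating element never has to be examined. The main step then reduces to checking that $(ab)^p$ is not central in $G_n$ for $n\geq 3$. For $p=3$ we need in addition one line of calculation for each of the elements $aa^b$ and $bb^a$. In the non-periodic case the centre plays the opposite role: for every generating pair, $\Sigma(x,y)$ contains all of $Z(G_n)$, because a full cycle commutes only with its own powers.

The arguments work directly at every level and use none of the structure theory in \cite{FZ}. Beyond textbook facts on $p$-groups we quote only (\ref{periodicity}), which serves, as it does in \cite{GU}, to express the hypotheses in terms of $\mathbf{e}$. The ingredients that we share with earlier papers are identified where they occur, and are proved in full.

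\vspace{10pt}

\noindent
\textit{Notation.\/}
Groups act on the right, $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$. We write $Z(H)$, $H'$ and $\Phi(H)$ for the centre, the derived subgroup and the Frattini subgroup of $H$.

\section{Definitions and Preliminaries}

The vertices of the \emph{$p$-adic tree} $\TT$ are the finite words in the letters $1,\dots,p$, and the words of length $n$ form the level $L_n$. Letters are read modulo $p$. The \emph{section} of $g\in\Aut\TT$ at a letter $k$ is the automorphism $g|_k$ given by $(kw)^g=k^g\,w^{g|_k}$ for all words $w$. Sections multiply according to the rule
\begin{equation}
\label{product}
(gh)|_k=g|_k\,h|_{k^g}.
\end{equation}
When $g$ fixes $L_1$ pointwise, it is determined by $\psi(g)=(g|_1,\dots,g|_p)$.

Let $a$ be the automorphism with trivial sections that acts on $L_1$ by $k\mapsto k+1$. Given $0\neq\mathbf{e}\in\F_p^{p-1}$, let $b$ be the automorphism that fixes $L_1$ pointwise and satisfies
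\[
\psi(b)=(a^{e_1},\dots,a^{e_{p-1}},b).
\]
The \emph{GGS-group} with defining vector $\mathbf{e}$ is $G=\langle a,b\rangle$. We have $a^p=b^p=1$, and the sections of elements of $G$ lie in $G$. By (\ref{product}), conjugation by $a$ shifts the components of $\psi(g)$ cyclically one place to the right. Also, if $g$ acts on $L_1$ as $a^i$ with $i\neq0$ in $\F_p$, then $g^p$ fixes $L_1$ pointwise and
\begin{equation}
\label{power}
(g^p)|_k=g|_k\,g|_{k+i}\cdots g|_{k+(p-1)i},
\end{equation}
a product in which each of $g|_1,\dots,g|_p$ occurs once.

Let $\st_G(n)$ be the kernel of the action of $G$ on $L_n$, so that $G_n=G/\st_G(n)$ is a permutation group on $L_n$. We keep the names $a$ and $b$ for their images in $G_n$. For $n\geq1$, the sections of an element of $G_n$ are well defined in $G_{n-1}$, and the formulas above remain valid. In particular $G_n$ embeds in $G_{n-1}\wr C_p$, so it is a finite $p$-group by induction. In $G_1\cong C_p$ we have $b=1$.

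\begin{lem}
\label{basic}
If $n\geq2$, then $G_n$ is non-abelian, $\Phi(G_n)=G_n'$, and $a,b$ give a basis of $G_n/G_n'\cong\F_p^2$.
\end{lem}

\begin{proof}
If $b^a=b$ in $G_n$, then all the sections of $b$ agree in $G_{n-1}$. But $b|_p=b$ acts trivially on $L_1$, and some $b|_k=a^{e_k}$ does not. Hence $G_n$ is non-abelian. As $a^p=b^p=1$, the group $G_n/G_n'$ is elementary abelian, so $G_n'=\Phi(G_n)$. This quotient has rank $2$ because $G_n$ is not cyclic.
\end{proof}

For $n\geq2$, we say that $g\in G_n$ has \emph{type} $(i,j)\in\F_p^2$ if $g\in a^ib^jG_n'$. Types add under multiplication and are invariant under conjugation. By the Burnside basis theorem, two elements generate $G_n$ exactly when their types are linearly independent.

\section{Quotients of periodic GGS-groups}

Throughout this section $G$ is periodic, so $e_1+\dots+e_{p-1}=0$. One half of the Beauville structure will always be $\{a,b\}$. The calculation of $(ab)^p$ in the next proof is the one in \cite[Lemma 3.2]{GU}.

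\begin{lem}
\label{centre}
If $n\geq2$ and $x\in\{a,b,ab\}$, then $\langle x\rangle\cap Z(G_n)=1$.
\end{lem}

\begin{proof}
An element of non-zero type belongs to a generating pair of the non-abelian group $G_n$, so it is not central. Since $a^p=b^p=1$, only the powers of $z=(ab)^p$ are left to consider. From $(ab)|_k=b|_{k+1}$ and (\ref{power}) we get
\[
z|_p=a^{e_1}\cdots a^{e_{p-1}}b=b.
\]
The other sections of $z$ are cyclic rearrangements of this product, hence conjugates of $b$. Therefore $z^p=1$, and $z=1$ if $n=2$.

It thus suffices to show that $z$ is not central when $n\geq3$. Choose $k$ with $e_k\neq0$. The element $c=b^{a^{-k}}$ fixes $L_1$ pointwise and has $c|_p=a^{e_k}$. If $z$ commuted with $c$, then $b$ would commute with $a^{e_k}$ in $G_{n-1}$, contrary to Lemma \ref{basic}.
\end{proof}

\begin{pro}
\label{key}
Let $n\geq2$, $x\in\{a,b,ab\}$ and $y\in G_n$. If the types of $x$ and $y$ are linearly independent, then every conjugate of $\langle x\rangle$ meets every conjugate of $\langle y\rangle$ trivially.
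\end{pro}

\begin{proof}
It is enough to consider $\langle x\rangle\cap\langle y^g\rangle$ for $g\in G_n$. This subgroup is centralized by $x$ and $y^g$, which generate $G_n$. So it is central, and by Lemma \ref{centre} it is trivial.
\end{proof}

For $p\geq5$ there are enough lines in $\F_p^2$ to finish at once. We take the pairs used in \cite{gul} for $p$-central quotients.

\begin{thm}
\label{large p}
If $p\geq5$ and $n\geq2$, then $\{a,b\}$ and $\{ab^2,ab^4\}$ are a Beauville structure for $G_n$.
\end{thm}

\begin{proof}
The elements $ab^2$, $ab^4$ and their product have types $(1,2)$, $(1,4)$ and $2\cdot(1,3)$. The first two are independent, so $ab^2$ and $ab^4$ generate $G_n$. As $p\geq5$, each of the three is independent of each of $(1,0)$, $(0,1)$ and $(1,1)$. Now apply Proposition \ref{key}.
\end{proof}

The plane $\F_3^2$ has only four lines, so for $p=3$ two of them must be used twice. As in \cite[Theorem 3.10]{GU}, which relies on \cite[Lemma 3.8]{FG}, we repeat the lines of $a$ and $b$. We choose different elements on these lines, so that the remaining checks can be read off from their sections.

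Here $\mathbf{e}=\pm(1,-1)$. Replacing $b$ with $b^{-1}$ changes the sign of $\mathbf{e}$ and does not change $G$, so we may assume that $\psi(b)=(a,a^{-1},b)$.

\begin{thm}
\label{p=3}
Let $p=3$ and $n\geq3$, and put $u=aa^b$ and $v=bb^a$. Then $\{a,b\}$ and $\{u,v^{-1}\}$ are a Beauville structure for $G_n$.
\end{thm}

\begin{proof}
The types of $u$, $v^{-1}$ and $uv^{-1}$ are $(2,0)$, $(0,1)$ and $(2,1)$. So $u$ and $v^{-1}$ generate $G_n$, and Proposition \ref{key} covers all nine comparisons except those of $a$ with $u$ and of $b$ with $v^{-1}$. Since $a$ and $b$ have prime order, we only have to show that $a$ is not conjugate to a power of $u$, and that $b$ is not conjugate to a power of $v$.

Suppose that $a$ is conjugate to $u^m$. Comparing types gives $3\nmid m$, so $u$ has order $3$. However, $u=ab^{-1}ab$ acts on $L_1$ as $a^2$ and has sections $u|_k=(b|_{k+1})^{-1}\,b|_{k+2}$. Thus (\ref{power}) gives
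\[
(u^3)|_2=u|_2\,u|_1\,u|_3=(b^{-1}a)(ab)(a^{-2})=[b,a],
\]
which is non-trivial in $G_{n-1}$ by Lemma \ref{basic}. This is a contradiction.

As for $v$, we have
\[
\psi(v)=(a,a^{-1},b)(b,a,a^{-1})=(ab,1,ba^{-1}).
\]
Hence every conjugate of a power of $v$ has a trivial section at some letter. The three sections of $b$ are all non-trivial in $G_{n-1}$, so $b$ is not such a conjugate.
\end{proof}

Theorems \ref{large p} and \ref{p=3} together prove Theorem A.

\section{Quotients of non-periodic GGS-groups}

Now let $G$ be non-periodic, so that $\alpha=e_1+\dots+e_{p-1}\neq0$. The passage from $(i,j)$ to $(\alpha j,j)$ in the next proof also underlies \cite[Proposition 4.1]{GU}, where it is used to compare $p^{n-1}$th powers in $G_n$. We only need it for the standard induction that proves transitivity on levels.

\begin{pro}
\label{cycle}
Let $g\in a^ib^jG'$, where $i,j\in\F_p$ are both non-zero. Then $g$ acts on $L_n$ as a single cycle for every $n\geq0$.
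\end{pro}

\begin{proof}
By (\ref{product}), the map
\[
\theta\colon G\longrightarrow G/G',\qquad h\longmapsto h|_1\cdots h|_p\,G'
\]
is a homomorphism. It is trivial on $a$ and on $G'$, and $\theta(b)=a^{\alpha}bG'$. Since $g$ acts on $L_1$ as $a^i$, formula (\ref{power}) shows that each $(g^p)|_k$ lies in the coset $\theta(g)=a^{\alpha j}b^jG'$. So it again satisfies the hypothesis of the proposition.

We now argue by induction on $n$, for all such $g$ at once. The case $n=0$ is trivial. If $n\geq1$, each $(g^p)|_k$ is transitive on $L_{n-1}$, so $\langle g^p\rangle$ is transitive on the words of length $n$ with any given first letter. As $g$ permutes the first letters transitively, $\langle g\rangle$ is transitive on $L_n$.
\end{proof}

\begin{thm}
\label{non-periodic}
If $n\geq1$ and $G_n=\langle x,y\rangle$, then $Z(G_n)\subseteq\Sigma(x,y)$.
\end{thm}

\begin{proof}
We claim that some $g\in\{x,y,xy\}$ acts on $L_n$ as a single cycle. This is clear for $n=1$. For $n\geq2$, the types of $x$, $y$ and $xy$ are pairwise independent, so at most two of them lie on the coordinate axes of $\F_p^2$. Proposition \ref{cycle} applies to a preimage in $G$ of an element whose type is off the axes, and the claim follows.

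The centralizer of the full cycle $g$ in the symmetric group on $L_n$ is $\langle g\rangle$. Since $G_n$ acts faithfully on $L_n$, we obtain $Z(G_n)\leq\langle g\rangle\subseteq\Sigma(x,y)$.
\end{proof}

A non-trivial finite $p$-group has non-trivial centre. Hence no two generating pairs of $G_n$ form a Beauville structure, and Theorem B is proved.

\end{document}
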